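\documentclass[a4paper]{article}

\usepackage{times}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\cc}[1]{\textup{\textsf{#1}}}
\newcommand{\st}{\mathrel{:}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{Exact-value games with an unknown discount factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an exact-value game Eve tries to make the discounted sum of a play equal to a given target. It is a well-known open problem whether the winner can be decided for a given rational discount factor. We show that the problem is undecidable if the discount factor is only known to lie in an interval. This needs neither an opponent nor a graph: there are a fixed finite set $D$ of integers and an integer $t$ such that no algorithm decides whether $t=\sum_n d_n\lambda^n$ has a solution in $D^\omega$ for every $\lambda$ in a given interval. With two players it is also undecidable whether some rational discount factor is winning, and the winning discount factors can form a copy of any effectively closed set of binary sequences. For non-singleton intervals as objectives, both questions are decidable. The problem for a single given $\lambda$ remains open, but we raise its lower bound from \cc{PSPACE} to \cc{EXPSPACE} for every fixed rational $\lambda$ that is not of the form $1/n$.
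\end{abstract}

\section{Introduction}

Games on weighted graphs are a standard model for the synthesis of controllers under quantitative requirements. Two players, Eve and Adam, build an infinite path, and a payoff function turns its weights $d_0,d_1,\ldots$ into a number. Here the payoff is the discounted sum $\sum_n d_n\lambda^n$, where $0<\lambda<1$. If Eve only has to reach a threshold, these games are well understood. Positional strategies are optimal~\cite{zp96}, the value is a piecewise rational function of $\lambda$, and one strategy is optimal for all $\lambda$ beyond an explicit bound~\cite{bla62,ggk25}.

Hunter and Raskin~\cite{hr14} replaced the threshold by a finite union of intervals. They solved the resulting games when no interval and no gap between intervals is a single point. What they left open is the \emph{exact-value problem}, in which Eve must force the payoff to equal a target $t$; they showed that it is \cc{PSPACE}-hard. Its one-vertex case is the (generalized) \emph{target discounted-sum problem} of Boker, Henzinger and Otop~\cite{bho15}, which is the obstacle in a number of questions about automata, games and Markov decision processes~\cite{cfw13,bgrrv26,bok26}. The known algorithms restrict either the discount factor, for instance to $1/n$, or the solutions, to ultimately periodic sequences or finite-memory strategies~\cite{cfw13,bho15,bgrrv26}.

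In this paper we study how the winner depends on the discount factor. A discount factor stands for an interest rate or a probability of survival, and is usually known only up to some error. This leads to two questions about an interval $\Lambda$: does Eve win for \emph{every} $\lambda\in\Lambda$, and does she win for \emph{some} $\lambda\in\Lambda$? In both, her strategy may depend on $\lambda$. We show that both are undecidable for exact values. To our knowledge these are the first undecidability results for deterministic games of perfect information with one weight function and one discount factor. They do not settle the problem for a single given rational $\lambda$, for which we obtain only stronger lower bounds.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline
Eve wins for & Non-singleton intervals & Exact value\\
\hline\hline
every $\lambda\in\Lambda$ & decidable & co-r.e.-complete\\
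\hline
some rational $\lambda\in\Lambda$ & decidable & r.e.-hard\\
\hline
some real $\lambda\in\Lambda$ & decidable & co-r.e.-complete\\
\hline\hline
fixed $\lambda$, binary weights & \cc{PSPACE}-complete~\cite{hr14} & \cc{EXPSPACE}-hard\\
\hline
fixed $\lambda$, unary weights & \cc{PTIME}~\cite{hr14} & \cc{PSPACE}-hard\\
\hline
\end{tabular}
\caption{Deciding the winner. Here $\Lambda\subseteq(0,1)$ is a closed interval, and in the last two rows $\lambda$ is any rational with $1/\lambda\notin\mathbb{N}$}\label{tab:summary}
\end{center}
\end{table}

Table~\ref{tab:summary} gives an overview. In more detail:
\begin{itemize}
\item The first question is undecidable for one fixed graph with a single vertex, owned by Eve, when only $\Lambda$ is given (Theorem~\ref{thm:main}). It is also undecidable for any fixed $\Lambda$ when a one-player graph is given. As a consequence, the point from which on all discount factors are winning cannot even be approximated.
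\item The second question is undecidable over the rationals and over the reals. Every effectively closed subset of $\{0,1\}^\omega$ is computably homeomorphic to the set of winning discount factors of an exact-value game (Theorem~\ref{thm:universal}). In particular, Eve may win for some $\lambda$ and yet for no computable one.
\item For every fixed rational $\lambda$ with $1/\lambda\notin\mathbb{N}$, the exact-value problem is \cc{EXPSPACE}-hard (Theorem~\ref{thm:fixed}). So it is provably harder than the problem for non-singleton intervals.
\end{itemize}

The undecidability proofs use the discount factor as a read-only tape. If $M$ is a large integer and the $a_n$ are small positive integers, then the series $\varphi(X)=-1+MX+a_1X^2+a_2X^3+\cdots$ has one positive root $\lambda$, and $\lambda$ determines the word $a_1a_2\cdots$. The series $(1+cX^r)\varphi(X)$ vanishes at $\lambda$ as well, and its coefficients $a_n+ca_{n-r}$ display two letters at distance $r$. A player can therefore start reading the tape a second time at any moment, and the two readings together can check a computation of a Turing machine.

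The description of a base by an expansion of $1$ goes back to Parry~\cite{par60}. Checking a computation with two heads, or with a counter, is classical~\cite{ros66,ms72}, and we take the use of gaps from~\cite{bho15}. Undecidability was known for discounted-sum automata with several discount factors~\cite{bh23} and for self-affine sets in the plane~\cite{jk14}. Theorem~\ref{thm:main} can also be read as a statement about the zeros of power series with restricted coefficients, a subject studied in~\cite{op93,ban02,ss06}.

\paragraph{Structure of the paper} Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:nonsing} treats non-singleton intervals. Sections~\ref{sec:all}, \ref{sec:some} and~\ref{sec:fixed} treat exact values for all, for some, and for a fixed discount factor.

\section{Preliminaries}\label{sec:prelim}

A game graph $G$ is a finite directed graph with integer weights on its edges, an initial vertex, and a partition of the vertices between Eve and Adam. Parallel edges are allowed and every vertex has an outgoing edge. We write $W$ for the largest absolute value of a weight. A play is an infinite path from the initial vertex, in which the owner of the current vertex chooses the next edge. Strategies may depend on the whole history. A \emph{one-player} graph is one in which Eve owns every vertex.

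\subsection{Discounted sums}

The payoff of a play with weights $d_0,d_1,\ldots$ is $\sum_{n\ge0}d_n\lambda^n$. For $I\subseteq\mathbb{R}$, let $\Win(G,I)$ be the set of real $\lambda\in(0,1)$ for which Eve can force the payoff into $I$. We write $\Win(G,t)$ if $I=\{t\}$. A finite set $D\subseteq\mathbb{Z}$ stands for the one-player graph with one vertex and a loop for each weight in $D$. Thus
\[ \Win(D,t)=\Big\{\lambda\in(0,1)\st t=\sum_{n\ge0}d_n\lambda^n\text{ for some }d_0d_1\cdots\in D^\omega\Big\}.\]
Targets and interval bounds are rational. A \emph{range} is an interval $\Lambda=[a,b]$ with rational $0<a<b<1$.

Some of our games are played in \emph{rounds} of $L$ edges. Only the first edge of a round carries a weight; the others have weight $0$ and let the players make further decisions. In that case $d_n$ denotes the weight of the $n$-th round. We put $\beta=\lambda^{-L}$, where $L=1$ unless stated otherwise, so that the payoff is $\sum_n d_n\beta^{-n}$.

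The \emph{gaps} of a play with respect to the target $t$ are $y_0=t$ and $y_{n+1}=\beta(y_n-d_n)$. We call $y_n-d_n$ the \emph{remainder} after round $n$. Since $t-\sum_{i<n}d_i\beta^{-i}=\beta^{-n}y_n$, the payoff is $t$ whenever the gaps are bounded. Conversely, if the payoff is $t$ then for all $n$
\begin{equation}\label{eqn:rem}
y_n-d_n=\sum_{j\ge1}d_{n+j}\beta^{-j}\qquad\text{and so}\qquad |y_n-d_n|\le\frac{W}{\beta-1}.
\end{equation}
We also use greedy expansions~\cite{ren57}: for every integer $h\ge\beta-1$,
\begin{equation}\label{eqn:greedy}
\Big\{\sum_{j\ge1}d_j\beta^{-j}\st d_j\in\{0,\ldots,h\}\Big\}=\Big[0,\frac{h}{\beta-1}\Big].
\end{equation}

\begin{lemma}\label{lem:closed}
The set $\Win(G,t)$ is closed in $(0,1)$. Given $G$, $t$ and a range $\Lambda$, the properties $\Lambda\subseteq\Win(G,t)$ and $\Lambda\cap\Win(G,t)\neq\emptyset$ are co-r.e.
\end{lemma}
\begin{proof}
Let $U_N$ be the set of $\lambda$ for which Adam can force a violation of the bound in~(\ref{eqn:rem}) within $N$ steps. It is defined by a computable positive Boolean combination of strict polynomial inequalities, so it is open. If $\lambda$ lies in no $U_N$ then, as each vertex has finitely many edges, Eve can always move so that Adam still cannot force a violation in any bounded number of steps. In this way she wins. Hence the complement of $\Win(G,t)$ is the increasing union of the $U_N$. The first property fails if and only if some $U_N$ meets $\Lambda$. By compactness, the second fails if and only if some $U_N$ contains $\Lambda$. For each $N$ both conditions are decidable~\cite{tar51}.
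\end{proof}

In particular, it makes no difference whether we ask Eve to win for every real, every rational, or almost every $\lambda\in\Lambda$.

\subsection{Computations as words}\label{sec:words}

Let $\mach$ be a deterministic Turing machine with one tape, which never moves left of its first cell and whose initial state is not halting. Let $\Gamma_0$ consist of the tape symbols, including the blank $\square$, the pairs of a state and a tape symbol, and a separator $\#$. Let $f:\Gamma_0^3\to\Gamma_0$ be the usual local rule, which gives the next content of a cell from the cell and its two neighbours. A separator stays a separator, and a head that moves onto one disappears. We add two padding symbols to obtain $\Gamma=\Gamma_0\cup\{\circ,\bullet\}$. The rule $f$ reads them as blanks and never produces them.

Our \emph{letters} are the triples in $\Sigma=\Gamma^3$. A letter is a \emph{marker} if its last symbol is $\bullet$, and \emph{final} if its last symbol contains the halting state. We define two relations on $\Sigma$.
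\begin{itemize}
\item $\Hor$ consists of the pairs $\big((g_1,g_2,g_3),(g_2,g_3,g_4)\big)$ such that $g_3=\circ$ implies $g_4\in\{\circ,\bullet\}$, and $g_3=\bullet$ implies $g_4=\square$.
\item $\Ver$ consists of the pairs $(a,b)$ such that the last symbol of $b$ is $f(a)$.
\end{itemize}
A finite or infinite word $a_1a_2\cdots$ is \emph{legal} if the following hold for all $n\ge1$ for which the letters involved exist:
\begin{enumerate}[(L1)]
\item $(a_n,a_{n+1})\in\Hor$;
\item $(a_n,a_{n+r})\in\Ver$ for every $r$ such that $a_{r-1}$ is a marker.
\end{enumerate}
For an input $x$, let $u_1\cdots u_{k-1}$ be the initial configuration, and put $u_{-1}=u_0=\#$ and $u_k=\circ$. Let $p(x)$ be the word of the letters $(u_{n-2},u_{n-1},u_n)$ for $1\le n\le k$. It is legal and has no marker and no final letter. A \emph{witness} for $x$ is a finite legal word that starts with $p(x)$ and whose last letter, and no other, is final.

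\begin{lemma}\label{lem:witness}
\begin{enumerate}[(i)]
\item If $x$ has a witness then $\mach$ halts on $x$.
\item If $\mach$ halts on $x$ using at most $r$ cells, where $r\ge k+2$, then $x$ has a witness of length greater than $r$ whose only marker is $a_{r-1}$.
\item Every infinite legal word that starts with $p(x)$ is ultimately periodic.
\end{enumerate}
\end{lemma}
\begin{proof}
By (L1), a legal word that starts with $p(x)$ has letters $a_n=(u_{n-2},u_{n-1},u_n)$ for a sequence $u$ of symbols. As far as this sequence extends, either $u_n=\circ$ for all $n\ge k$, or $u_k\cdots u_r=\circ\cdots\circ\bullet\square$ for some $r\ge k+2$. In the first case the word is eventually constant and has no final letter. In the second case $a_{r-1}$ is a marker, and (L2) gives
\[u_{j+r+1}=f(u_{j-1},u_j,u_{j+1})\qquad(j\ge0).\]
Cut $u_0u_1\cdots$ into rows of length $r+1$. Each row is a separator followed by $r$ cells, and the rows are the successive configurations of $\mach$ on $x$, except that the head disappears if it leaves these cells. So a final letter occurs only if $\mach$ halts. Each row determines the next, which gives (iii). Conversely, for every $r\ge k+2$ the recurrence defines an infinite legal word whose only marker is $a_{r-1}$. For (ii) we cut this word after its first final letter.
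\end{proof}

We identify an alphabet of $m$ letters with the set of integers
\[S=\{s+10^{i+1}\st 1\le i\le m\},\qquad s=10^{m+2}.\]
These are multiples of $100$ in $(s,1.1s]$. For $a,b\in S$, the numbers $b+2a$, $b+3a$ and $5a$ lie in $(3s,3.3s]$, $(4s,4.4s]$ and $(5s,5.5s]$ respectively. The decimal digits of $b+2a$, and those of $b+3a$, determine the pair $(a,b)$. We refer to these facts as \emph{unique decoding}. An integer $M$ is \emph{admissible} if it is a multiple of $100$ and $M\ge1000s$.

\section{Non-singleton intervals}\label{sec:nonsing}

We first record that the method of Hunter and Raskin~\cite{hr14} works uniformly in $\lambda$. Let $I$ be a finite union of intervals such that neither $I$ nor its complement has a single point as a component, and let $\Lambda=[a,b]$ be a range. Choose $N$ so that, with $\delta=Wb^N/(1-b)$, any two boundary points of $I$ are more than $2\delta$ apart.

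Consider a partial play of length $N$, and let $\theta(\lambda)$ be its discounted sum. For $\lambda\in\Lambda$, all its extensions have their payoff in $J=[\theta(\lambda)-\delta,\theta(\lambda)+\delta]$, and $J$ contains at most one boundary point of $I$. Hence $I\cap J=R\cap J$, where $R$ is $\emptyset$, $\mathbb{R}$, or an open or closed half-line that ends at a boundary point of $I$. What remains is a threshold game, in which both players have optimal positional strategies. So Eve wins it if and only if some positional strategy of hers gives a total payoff in $R$ against every positional strategy of Adam. These finitely many payoffs are rational functions of $\lambda$. Taking disjunctions and conjunctions over the first $N$ moves, we obtain a first-order formula over the real field that defines $\Win(G,I)\cap\Lambda$. Quantifier elimination~\cite{tar51} gives the following.

\begin{theorem}\label{thm:nonsing}
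For $I$ and $\Lambda$ as above, $\Win(G,I)\cap\Lambda$ is a finite union of intervals with algebraic endpoints, and it can be computed. In particular it is decidable whether Eve wins for every, for some rational, or for some real $\lambda\in\Lambda$.
\end{theorem}

\section{All discount factors}\label{sec:all}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
There are a finite set $D\subseteq\mathbb{Z}$ and an integer $t$ for which the following problem is co-r.e.-complete: given a range $\Lambda$, is $\Lambda\subseteq\Win(D,t)$?
\end{theorem}

Fix a machine $\mach$ with an r.e.-complete halting problem, identify its alphabet $\Sigma$ with $S$, and fix an admissible $M$. Until Section~\ref{sec:ranges} we assume that $\beta=1/\lambda\in[M,M+1]$.

\subsection{The discount factor as a tape}

Given a word $a_1\cdots a_n$ over $S$, put $a_0=M$ and $\tau_{-1}=1$, and define $\tau_0,\ldots,\tau_n$ by
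\begin{equation}\label{eqn:tau}
\beta\tau_{j-1}=a_j+\tau_j.
\end{equation}
We say that $\beta$ \emph{begins with} the word if $|\tau_n|<\frac12$. Reading~(\ref{eqn:tau}) backwards, we then have $|\tau_j|<\frac12$ for all $0\le j\le n$.

As a function of $\beta$ we have $\tau_n=\beta^ng(\beta)$, where $g(\beta)=\beta-M-\sum_{j=1}^na_j\beta^{-j}$. For $n\ge1$ the function $g$ is increasing, $g(M)<0$ and $g(M+1)>\frac12$. So $\tau_n$ has exactly one root in $(M,M+1)$, which we call the \emph{root of the word}. To the left of the root $\tau_n$ is negative, and to the right it increases to a value above $\frac12$. At the root,
\begin{equation}\label{eqn:small}
0\le\tau_j=\sum_{i=j+1}^na_i\beta^{j-i}\le\frac{1.1s}{M-1}<0.002\qquad(0\le j\le n).
\end{equation}

For an input $x$, let $\beta_0$ be the root of $p(x)$, and let $k=|p(x)|$. Compute rationals $M<\beta_-<\beta_0<\beta_+<M+1$ such that $\tau_k>-\frac12$ on $[\beta_-,\beta_0]$ and $\frac14<\tau_k(\beta_+)<\frac12$. Let $\Lambda_x=[1/\beta_+,1/\beta_-]$. Then every $\beta$ with $1/\beta\in\Lambda_x$ begins with $p(x)$. By~(\ref{eqn:small}), if $\beta$ is the root of a word that extends $p(x)$, then $1/\beta$ lies in the interior of $\Lambda_x$.

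\subsection{The weights}

A graph with one vertex cannot remember what Eve is checking, so this has to be visible in the gap. We choose $D$ so that Eve wins unless the gap is close to one of finitely many \emph{control values}. Close to a control value she has at most two moves.

Let $t=100$. Table~\ref{tab:control} lists the set $C$ of control values, and for each $v\in C$ a set $R(v)$ of permitted remainders. By unique decoding the listed values are pairwise distinct. They are multiples of $100$ in $[100,5M]$, and each is either at most $5.5s$ or at least $M$.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|l|l|c|}
\hline
Control value $v$ & Condition & $R(v)$\\
\hline\hline
$t$ & & $\{1,5\}$\\
$M$ & & $\{0,2\}$\\
$5M$ & & $\{0\}$\\
\hline
$b$ & $b\in S$ a marker & $\{0,3\}$\\
$b$ & $b\in S$ not a marker & $\{0\}$\\
$5b$,\quad $b+2M$,\quad $b+3M$ & $b\in S$ & $\{0\}$\\
$b+2a$ & $(a,b)\in\Hor$ & $\{0\}$\\
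$b+3a$ & $(a,b)\in\Ver$ & $\{0\}$\\
\hline
\multicolumn{3}{|c|}{Exception: in the last five rows $R(v)=\emptyset$ if $b$ is final}\\
\hline
\end{tabular}
\caption{Control values and their permitted remainders}\label{tab:control}
\end{center}
\end{table}

Put $W=21M/2$. The set $D$ consists of
\begin{itemize}
\item the \emph{ordinary} weights: all integers in $[-W,W]$ at distance at least $11$ from $C$;
\item the \emph{special} weights: all $v-c$ with $v\in C$ and $c\in R(v)$.
\end{itemize}
Call a real number $y$ \emph{good} if $y=\sum_{n\ge0}d_n\beta^{-n}$ for some sequence over $D$, and \emph{bad} otherwise. Then $y$ is good if and only if $\beta(y-d)$ is good for some $d\in D$. The bound in~(\ref{eqn:rem}) is $\rho=W/(\beta-1)$, and $10.5\le\rho<10.6$.

\begin{lemma}\label{lem:control}
\begin{enumerate}[(i)]
\item If $|y|\le W+\rho$ and $y$ is at distance at least $\frac12$ from $C$, then $y$ is good.
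\item Let $v\in C$, $|y-v|\le\frac14$ and $d\in D$. If $\beta(y-d)$ is good, then $d=v-c$ for some $c\in R(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Y$ be the set of all such $y$. It is enough to find, for each $y\in Y$, an ordinary weight $e$ with $9\le|y-e|\le\rho$. The next gap then has absolute value between $9M$ and $\beta\rho=W+\rho$, so it lies in $Y$ again, and the gaps can be kept bounded forever.

Both $e^+=\lfloor y+\rho\rfloor$ and $e^-=\lceil y-\rho\rceil$ are at a suitable distance from $y$. If $y$ is at distance at least $22$ from $C$, then both are at distance at least $11$ from $C$. We take $e^-$ if $y\ge0$ and $e^+$ otherwise, and this lies in $[-W,W]$. Now suppose $|y-v|<22$ for some $v\in C$. If $y\ge v+\frac12$ then $v+11\le e^+\le v+33$. As control values are at least $100$ apart, $e^+$ is ordinary. If $y\le v-\frac12$ then $e^-$ is ordinary for the same reason.

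(ii) By~(\ref{eqn:rem}) we have $|y-d|\le\rho$, so $|d-v|<11$. Hence $d$ is not ordinary, and it is not a special weight of any other control value.
\end{proof}

\subsection{Correctness}

With a word $a_1a_2\cdots$ we associate the following sequences of weights $d_0,d_1,\ldots$, which we call its \emph{scans}:
\begin{align*}
\text{plain:}\quad& t-1,\ a_0,\ a_1,\ a_2,\ \ldots\\
\text{fivefold:}\quad& t-5,\ 5a_0,\ 5a_1,\ 5a_2,\ \ldots\\
\text{double:}\quad& t-1,\ a_0,\ \ldots,\ a_{r-2},\ a_{r-1}-c,\ a_r+ca_0,\ a_{r+1}+ca_1,\ \ldots
\end{align*}
There is one double scan with $c=2$ and $r=1$, and one with $c=3$ for each $r$ such that $a_{r-1}$ is a marker. The double scans check (L1) and (L2). The fivefold scan checks that the tape holds letters, and not other control values. By~(\ref{eqn:tau}) and induction on $n\ge0$, the gaps of the scans are
\begin{equation}\label{eqn:scan}
y_{n+1}=\begin{cases}
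a_n+\tau_n&\text{plain, or double with $n<r$,}\\
5a_n+5\tau_n&\text{fivefold,}\\
(a_n+ca_{n-r})+(\tau_n+c\tau_{n-r})&\text{double with $n\ge r$.}
\end{cases}
\end{equation}
If $a_1\cdots a_n$ is legal and has no final letter, then by Table~\ref{tab:control} the weights $d_0,\ldots,d_{n+1}$ of each of its scans belong to $D$.

\begin{lemma}\label{lem:halt}
If $\beta$ is the root of a witness, then $t$ is bad.
\end{lemma}
\begin{proof}
Let $a_1\cdots a_N$ be the witness. Since it is legal, the first summand in each case of~(\ref{eqn:scan}) is a control value for $0\le n\le N$. By~(\ref{eqn:small}) the second summand is at most $0.01$.

Suppose that $t=\sum_nd_n\beta^{-n}$ with all $d_n\in D$. All gaps of this sequence are good. We claim that for $0\le n\le N$ the weights $d_0,\ldots,d_n$ are those of a scan. Lemma~\ref{lem:control}(ii) gives $d_0\in\{t-1,t-5\}$. If the claim holds for $n$, then $y_{n+1}$ is within $0.01$ of the control value $v$ shown in~(\ref{eqn:scan}), so $d_{n+1}=v-c$ with $c\in R(v)$. The choice $c=0$ continues a scan. Another choice is possible only if the sequence has so far been the plain scan, and either $n=0$ and $c=2$, or $a_n$ is a marker and $c=3$. It then starts the double scan with $r=n+1$. This proves the claim.

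Finally, $y_{N+1}$ is within $0.01$ of a control value whose letter $b$ in Table~\ref{tab:control} is $a_N$. This letter is final, so $R(v)=\emptyset$ and Lemma~\ref{lem:control}(ii) leaves no choice for $d_{N+1}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:nohalt}
If $\beta$ begins with $p(x)$ and $t$ is bad, then $x$ has a witness.
\end{lemma}
\begin{proof}
Every gap that is reached from $t$ by weights in $D$ is bad. By Lemma~\ref{lem:control}(i), if it lies in $[-W,W]$ then it is at distance less than $\frac12$ from a control value.

Suppose that $\beta$ begins with a legal word $a_1\cdots a_n$ that starts with $p(x)$ and has no final letter. We show that $\beta$ begins with a legal word $a_1\cdots a_{n+1}$, by looking at the gap $y_{n+2}$ of each scan. All these gaps will lie in $[-W,W]$.

The plain scan reaches $\beta\tau_n$, which has absolute value at most $(M+1)/2$. So $\beta\tau_n=a_{n+1}+\tau_{n+1}$ for some $a_{n+1}\in C$ and $|\tau_{n+1}|<\frac12$. As $a_{n+1}<M$, we have $a_{n+1}\le5.5s$.

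The fivefold scan reaches $5a_{n+1}+5\tau_{n+1}$, so $5a_{n+1}$ is within $3$ of a control value. Both are multiples of $100$, hence $5a_{n+1}\in C$. This excludes $a_{n+1}=t$, because $500\notin C$. It also excludes $a_{n+1}>3s$, because $C$ does not meet $(15s,27.5s]$. So $a_{n+1}\in S$.

A double scan with $r\le n$ reaches a gap within $2$ of $a_{n+1}+ca_{n+1-r}$. As before, this number must be a control value. By unique decoding, $(a_{n+1-r},a_{n+1})$ lies in $\Hor$ if $c=2$ and in $\Ver$ if $c=3$. These are all the conditions that (L1) and (L2) place on the new letter.

We start with $p(x)$ and repeat this step. If no final letter ever appears, then the plain scan is an infinite sequence over $D$ with bounded gaps, and $t$ is good. So a final letter appears, and we have a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mach$ halts on $x$, then $x$ has a witness, and by Lemma~\ref{lem:halt} an interior point of $\Lambda_x$ lies outside $\Win(D,t)$. If $\mach$ does not halt on $x$, then $x$ has no witness, and $\Lambda_x\subseteq\Win(D,t)$ by Lemma~\ref{lem:nohalt}. Neither $D$ nor $t$ depends on $x$. The upper bound is Lemma~\ref{lem:closed}.
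\end{proof}

\subsection{Arbitrary ranges}\label{sec:ranges}

The ranges $\Lambda_x$ are short and close to $0$. With more vertices we can move them anywhere. Let $0<\ell\le a<b<1$ be rational. Since $a^{-L}-b^{-L}$ tends to infinity, there are $L\ge2$ and an admissible $M$ such that
\begin{equation}\label{eqn:LM}
b^{-L}<M<M+1<a^{-L}.
\end{equation}
Construct $D$ and $\Lambda_x=[i_-/q,i_+/q]$ for this $M$, where $i_-$, $i_+$ and $q$ are positive integers, and let $h\ge q/\ell^{L+1}$ be an integer. In the one-player graph $G_x$, Eve takes an edge of weight $0$ into one of three components:
\begin{itemize}
\item The first is played in rounds of length $L$ with weights $d_0-t,d_1,d_2,\ldots$, where she chooses the $d_n$ from $D$.
\item The second is a path with weights $-i_-,0,\ldots,0,q$, with $L-1$ zeros, followed by a vertex with loops of weights $0,\ldots,h$.
\item The third is the same with $-i_+$ in place of $-i_-$ and loops of weights $-h,\ldots,0$.
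\end{itemize}
Let $\lambda\ge\ell$. The first component allows the payoff $0$ if and only if $\lambda^L\in\Win(D,t)$. By~(\ref{eqn:greedy}) in base $1/\lambda$, the values of the second are the numbers $q\lambda^L-i_-+z$, where $z$ ranges over an interval that starts at $0$ and has length at least $h\lambda^{L+1}\ge q$. So it allows the payoff $0$ if and only if $\lambda^L\le i_-/q$. Likewise the third does so if and only if $\lambda^L\ge i_+/q$. Hence $[\ell,1)\setminus\Win(G_x,0)$ is empty if $\mach$ does not halt on $x$, and is a non-empty subset of $(a,b)$ if it does.

\begin{theorem}\label{thm:range}
For every fixed range $\Lambda$, it is co-r.e.-complete whether a given one-player graph $G$ satisfies $\Lambda\subseteq\Win(G,0)$.
\end{theorem}

In threshold games, the optimal positional strategies no longer change beyond the Blackwell threshold, for which explicit bounds are known~\cite{ggk25}. The corresponding number for exact values is $\lambda^*(G)=\inf\{\mu\st[\mu,1)\subseteq\Win(G,0)\}$. Our construction allows $\ell$ to be close to $0$ and $a$ close to $1$, so this number cannot be approximated.

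\begin{corollary}
Let $0<\ell<a<1$ be rational. No algorithm distinguishes the one-player graphs with $\lambda^*(G)\le\ell$ from those with $a<\lambda^*(G)<1$.
\end{corollary}

\section{Some discount factor}\label{sec:some}

We now exchange the roles: the discount factor is chosen in Eve's favour, and Adam looks for errors in it.

\subsection{The copying game}

Take any alphabet, identified with $S$, a possibly empty set of final letters, and a non-empty word $p$ without final letters. A word is \emph{complete} if it starts with $p$ and either is infinite and has no final letter, or is finite and has its last letter as its only final letter. For a word $\alpha=a_1a_2\cdots$ and $r\ge1$, let $\alpha^{(r)}$ be the word of the same length whose $n$-th letter is $(a_n,\bot)$ if $n\le r$ and $(a_n,a_{n-r})$ if $n>r$. Let $\Err$ be a regular language over such pairs. We call $\alpha$ \emph{correct} if there is no $r$ for which $\alpha^{(r)}$ has a prefix in $\Err$ of length greater than $r$.

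Fix $L\ge2$ and an admissible $M$, and put $\beta=\lambda^{-L}$. For an infinite word $\alpha$, let $\beta(\alpha)$ be the unique solution greater than $1$ of
\begin{equation}\label{eqn:beta}
\beta=M+\sum_{n\ge1}a_n\beta^{-n}.
\end{equation}
It lies in $(M,M+1)$, and as in~(\ref{eqn:small}) it gives $0\le\tau_n<0.002$ for all $n\ge0$.

The \emph{copying game} has target $0$ and is played in rounds $n=-1,0,1,\ldots$ of length $L$. We put $a_{-1}=b_{-1}=-1$, $a_0=b_0=M$, and $b_j=0$ for $j<-1$.
\begin{itemize}
\item In each round $n\ge1$ Eve names a letter $a_n$. The first letters must spell $p$. As long as Adam has not intervened, round $n$ has weight $a_n$.
\item At most once, at the end of a round $r-2$ with $r\ge1$, Adam may demand a copy. In each round $n>r$ Eve then also names a letter $b_{n-r}$. From round $r-1$ on, round $n$ has weight
\[a_n+2b_{n-r}+50\varepsilon_n.\]
Here $\varepsilon_n=1$ if $n>r$ and the pairs named in rounds $1,\ldots,n$ form a word in $\Err$, where a missing second letter is read as $\bot$. Otherwise $\varepsilon_n=0$.
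\item After a round in which $a_n$ is final, Adam makes no more decisions, and Eve chooses the weight of every later round from $\{0,\ldots,3M\}$.
\end{itemize}
This is a finite game graph. A vertex records the position in the round, the progress through the first rounds and $p$, the state of an automaton for $\Err$, and the number of rounds since the demand, counted up to three.

\begin{lemma}\label{lem:copy}
\begin{enumerate}[(i)]
\item Let $\alpha$ be complete and correct. If $\alpha$ is infinite, then Eve wins for $\beta=\beta(\alpha)$. If it is finite, then she wins for all $\beta$ in a subinterval of $[M,M+1]$ of positive length.
\item If Eve wins for some $\beta>1$, then there is a complete and correct word $\alpha$ that is finite or satisfies $\beta=\beta(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that Eve is \emph{honest} for $\alpha$ if she names the letters of $\alpha$ both as the $a_n$ and as the $b_n$. Define $\tau_n$ from $\alpha$ by~(\ref{eqn:tau}), with $\tau_j=0$ for $j<-1$. As long as she is honest and all $\varepsilon_n$ vanish, the remainder after round $n$ is $\tau_n$ if there is no demand, and $\tau_n+2\tau_{n-r}$ otherwise.

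(i) Eve is honest. Since $\alpha$ is correct, all $\varepsilon_n$ vanish. If $\alpha$ is infinite, the remainders are bounded and she wins. If $\alpha$ has length $N$, take the interval of all $\beta\in[M,M+1]$ with $0\le\tau_N\le\frac12$. There $\tau_j\in[0,1]$ for all $j\le N$, so the remainder after round $N$ lies in $[0,3]$. She wins by~(\ref{eqn:greedy}).

(ii) Fix a winning strategy, and let $\alpha$ be the complete word that it names when Adam makes no demand. In this play $\beta-M=\tau_0$ is, by~(\ref{eqn:rem}), a sum of non-negative terms. So $\beta\ge M$, and $\beta=\beta(\alpha)$ if $\alpha$ is infinite. No weight exceeds $3M$ in absolute value. Hence in every play that follows the strategy, all remainders have absolute value less than $4$. In particular $|\tau_n|<4$ for $n\le|\alpha|$.

Now let $1\le r<|\alpha|$, and let Adam make his demand at the end of round $r-2$. Suppose that there is a first round $n\le|\alpha|$ in which Eve is not honest for $\alpha$ or $\varepsilon_n=1$. Let $d$ be the weight of this round, and $d^*$ the weight that honest play with $\varepsilon_n=0$ would give. The remainder after the round is $\tau_n+2\tau_{n-r}+d^*-d$, so $|d-d^*|<16$. Also $d-d^*\equiv50\varepsilon_n\pmod{100}$. Hence $\varepsilon_n=0$ and $d=d^*$. By unique decoding Eve was honest in round $n$, a contradiction. So she is honest and all $\varepsilon_n$ vanish, for every $r$. This means that $\alpha$ is correct.
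\end{proof}

Given a range $\Lambda=[a,b]$, we choose $L$ and $M$ as in~(\ref{eqn:LM}). Then $\beta\in[M,M+1]$ implies $\lambda\in\Lambda$.

\subsection{Rational discount factors}

\begin{theorem}\label{thm:rational}
For every fixed range $\Lambda$, it is r.e.-hard whether $\Win(G,0)$ contains a rational point of $\Lambda$. The same holds with $(0,1)$ in place of $\Lambda$.
\end{theorem}
\begin{proof}
We use the machine and alphabet of Section~\ref{sec:all}, with $p=p(x)$. A finite automaton that reads $\alpha^{(r)}$ sees where the symbols $\bot$ end, so it knows whether $r=1$ and whether $a_{r-1}$ is a marker. It can therefore detect every violation of (L1) and (L2). This gives a language $\Err$ for which the correct words are the legal ones.

If $\mach$ halts on $x$, then a witness is complete and correct, and by Lemma~\ref{lem:copy}(i) Eve wins on a subinterval of $\Lambda$ of positive length. Suppose $\mach$ does not halt on $x$ and Eve wins for $\lambda$. By Lemmas~\ref{lem:copy}(ii) and~\ref{lem:witness}, $\lambda^{-L}=\beta(\alpha)$ for an ultimately periodic word $\alpha$, say with preperiod $i$ and period $j$. Multiplying~(\ref{eqn:beta}) by $\beta^i(\beta^j-1)$ shows that $\beta(\alpha)$ is a root of a monic integer polynomial. It lies strictly between $M$ and $M+1$, so it is irrational, and so is $\lambda$.
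\end{proof}

\subsection{Real discount factors}

A set $\mathcal{P}\subseteq\{0,1\}^\omega$ is \emph{effectively closed} if it consists of the sequences that have no prefix in a given r.e.\ set of words. The proof of Lemma~\ref{lem:closed} shows that $\Win(G,t)$ is effectively closed in the corresponding sense. We prove a converse.

\begin{theorem}\label{thm:universal}
Given a range $\Lambda$ and an effectively closed $\mathcal{P}\subseteq\{0,1\}^\omega$, one can construct a game graph $G$ with $\Win(G,0)\subseteq\Lambda$ and a homeomorphism from $\mathcal{P}$ onto $\Win(G,0)$ that is computable in both directions.
\end{theorem}
\begin{proof}
Take a machine that starts on the empty tape and works in stages. In stage $i$ it guesses a bit, runs the enumeration of forbidden prefixes for $i$ steps, and blocks if one of them is a prefix of the bits guessed so far. Its infinite runs correspond bijectively to the elements of $\mathcal{P}$. We may assume that its first step is deterministic and does not block, and that it does not move its head when it guesses. Its local rule $f$ then offers two symbols for a cell in which it guesses, none for a cell in which it blocks, and one otherwise.

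We write a run as the word $\#C_1\#C_2\#\cdots$ over the alphabet $\Gamma_0$ of this machine, where $C_i$ shows the first $i+1$ cells after $i-1$ steps. Call the factors $\#C_i$ \emph{rows}. A row is obtained from the previous one by applying $f$ to each cell and appending a blank. Let $p=\#C_1\#C_2\#$, and let no letter be final. The language $\Err$ describes the following sequence of events on the two tracks of $\alpha^{(r)}$:
\begin{enumerate}[(a)]
\item both tracks show $\#$ at the same time;
\item the next $\#$ on the second track comes exactly one step before the next $\#$ on the first;
\item the first track then fails to show a successor of the row that has just begun on the second track, followed by $\#$.
\end{enumerate}
During (c), the first track shows position $j$ of its row when the second shows position $j+1$. So a finite automaton detects the first position at which (c) occurs.

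The word of an infinite run is correct: its rows have pairwise different lengths, so (a) and (b) can only occur for two consecutive rows, and then (c) does not occur. Conversely, let $\alpha$ be complete and correct, and suppose that it starts with the first $i\ge2$ rows of a run, followed by $\#$. If $r$ is the length of row $i-1$, then rows $i-1$ and $i$ give the events (a) and (b) in $\alpha^{(r)}$. So row $i+1$ is a successor of row $i$ and is followed by $\#$. By induction $\alpha$ is the word of an infinite run.

By Lemma~\ref{lem:copy}, $\Win(G,0)$ consists of the numbers $\beta(\alpha)^{-1/L}$ for these words $\alpha$. The guessed bits determine $\alpha$, and hence $\beta(\alpha)$, computably. Conversely, $a_n$ is the multiple of $100$ nearest to $\beta\tau_{n-1}$, and is within $0.002$ of it. So $\alpha$ and the guessed bits can be computed from $\lambda$.
\end{proof}

Non-emptiness of effectively closed sets is co-r.e.-complete, and there are non-empty ones without a computable element (see~\cite{js72}). With Lemma~\ref{lem:closed} we obtain:

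\begin{corollary}
For every fixed range $\Lambda$, it is co-r.e.-complete whether $\Win(G,0)$ meets $\Lambda$. There is an exact-value game that Eve wins for some discount factor but for no computable one.
\end{corollary}

\section{A fixed discount factor}\label{sec:fixed}

We return to the problem of~\cite{hr14}. If $1/\lambda$ is an integer, then all gaps are multiples of one fixed rational, so by~(\ref{eqn:rem}) the game is a safety game of pseudo-polynomial size. It can be solved in exponential time, and in polynomial time if the input is unary. For all other rational discount factors we show the following.

\begin{theorem}\label{thm:fixed}
Let $\lambda\in(0,1)$ be a fixed rational with $1/\lambda\notin\mathbb{N}$. Deciding whether $\lambda\in\Win(G,0)$ is \cc{EXPSPACE}-hard. If the weights are given in unary, it is \cc{PSPACE}-hard.
\end{theorem}

The tape is now a remainder that Adam prepares at the start of the play. It can be read only once, so Eve measures distances with a counter, which is stored in the same remainder.

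\subsection{Binary encoding}

Let $\mach$ be a machine that uses at most $2^{|x|}$ cells on input $x$ and has an \cc{EXPSPACE}-complete halting problem. We use the notation of Section~\ref{sec:words}. Put $n=|x|+2$ and $r=n2^n$. Consider a word $a_1\cdots a_N$ whose last letter is its only final letter. Call it \emph{faulty} if
\begin{itemize}
\item it does not start with $p(x)$, violates (L1), or has two markers; or
\item $N\le r$, or $a_{r-1}$ is not a marker; or
\item $(a_j,a_{j+r})\notin\Ver$ for some $j$.
\end{itemize}
By Lemma~\ref{lem:witness}, $\mach$ halts on $x$ if and only if some such word is not faulty. Faults are recognized by a nondeterministic automaton $\mathcal{A}$ of polynomial size with a \emph{timer}: once in a run, after some letter $a_j$, it may start the timer, which then rings at $a_{j+r}$. For the second kind of fault it takes $j=1$. We assume that $\mathcal{A}$ never blocks and is never forced to start the timer.

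The game has target $0$ and rounds of a fixed length $L\ge4$ such that $\beta=\lambda^{-L}\ge2s$. Write $\beta=P/Q$ in lowest terms; then $Q\ge2$. The remainder $z$ starts at $0$, and a round of weight $d$ changes it to $\beta z-d$. We use rational weights and multiply them by a common denominator at the end.

We say that Eve \emph{settles with} a set $X$ if the play enters a one-player component in which she wins exactly when the current remainder is in $X$. By~(\ref{eqn:greedy}), a component with $\lceil\beta\rceil+1$ equally spaced weights does this for any closed bounded interval with rational endpoints. A choice between components does it for finite unions.

\paragraph*{The counter.}
For bits $b_1,\ldots,b_n$ let
\[\val(b_1\cdots b_n)=sP^n\sum_{i=1}^nb_i\beta^{-i}.\]
This is a multiple of $s$ in $[0,sP^n/3]$, and for every bit $b'$,
\begin{equation}\label{eqn:queue}
\beta\cdot\val(b_1\cdots b_n)-s(P^nb_1-Q^nb')=\val(b_2\cdots b_nb').
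\end{equation}
So the remainder can hold a queue of $n$ bits. Let $X$ be the set of all $\val(b_1\cdots b_n)+\tau$ with $\tau\in[0,1]$. Eve can settle with $X$ by playing $n$ rounds with weights in $\{0,sP^n\}$ and then settling with $[0,\beta^n]$.

\paragraph*{The writing phase.}
In each round Adam chooses a weight in $Q^{-1}\mathbb{Z}\cap[-1,\beta]$. Eve may then settle with $[-\beta,0]\cup[1,\beta+1]$. If she does not, Adam either continues or starts the reading phase.

For every $j$, Adam can reach every point of $Q^{-j}\mathbb{Z}\cap(0,1)$ while keeping the remainder in $(0,1)$ after each round. To see this, let $z=i/Q^j\in[0,1)$ with $j\ge1$. Choose $0\le i'<Q^{j-1}$ with $Pi'\equiv i\pmod{Q^{j-1}}$, and put $z'=i'/Q^{j-1}$. Then $\beta z'-z=(Pi'-i)/Q^j$ is one of his weights, and it leads from $z'$ to $z$. Repeating this step leads back to $0$, and Adam follows the resulting path from its last visit to $0$.

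\paragraph*{The reading phase.}
In each round Eve names a letter $a\in S$ and a transition of $\mathcal{A}$ on it. While the timer is not running, the round has weight $a$. While it is running, she also names a bit $b$, which is supposed to be the first bit of the queue, and the round has weight $a+s(P^nb-Q^nb')$. Here $b'$ is computed from $b$ by serial binary addition of $1$, least significant bit first. The carry and the position modulo $n$ are kept in the vertex. If her bits are true, the queue starts at zero, is incremented once every $n$ rounds, and overflows to zero after exactly $r$ rounds. The overflow rings and stops the timer.

The phase can end in three ways. After any round Adam may \emph{challenge}, and Eve must then settle with $X$. As long as she has not started the timer, she may, instead of naming a letter, settle with
\[Y=\{z\in[0,1]\st\beta z\notin S+(0,1)\}.\]
After an unchallenged round with a final letter, she settles with $X$ if $\mathcal{A}$ accepts, and with $\{-1\}$ otherwise. The graph and the binary representations of its weights can be computed in polynomial time.

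\begin{lemma}
Eve wins this game if and only if $\mach$ does not halt on $x$.
\end{lemma}
\begin{proof}
For $\tau_0\in(0,1)$, define $a_j\in S$ and $\tau_j\in(0,1)$ by $\beta\tau_{j-1}=a_j+\tau_j$, until this is impossible or a final letter has been produced. Suppose the reading phase starts with remainder $\tau_0$. Call Eve \emph{truthful} if she names these letters and the true bits. By~(\ref{eqn:queue}), her remainder after $j$ truthful rounds is $\tau_j$ plus the value of the queue. This lies in $X$, so she wins every challenge.

Suppose $\mach$ does not halt on $x$. In the writing phase Eve settles, and wins, as soon as a round ends with a remainder outside $(0,1)$. If the phase lasts forever, the remainders are bounded and she wins. In the reading phase she is truthful. If the sequence $a_1a_2\cdots$ is infinite, the remainders are again bounded. If it stops at some $\tau_j\in Y$ without a final letter, she does not start the timer and settles with $Y$ after $j$ rounds. If it ends with a final letter, then it is faulty, and she follows an accepting run of $\mathcal{A}$.

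Suppose $\mach$ halts on $x$, and let $a_1\cdots a_N$ be a word that is not faulty. The $\tau_0$ that produce it form the non-empty open interval $\sum_ja_j\beta^{-j}+(0,\beta^{-N})\subseteq(0,1)$. Since $Q\ge2$, Adam can reach a point of this interval, and Eve loses if she settles on the way. He then starts the reading phase. If Eve is truthful, she loses by settling with $Y$, and she loses at the end of the word because $\mathcal{A}$ does not accept. Otherwise Adam challenges her first false round. A false letter shifts the remainder by a number whose absolute value is between $100$ and $s/10$, and a false bit shifts it by $\pm sP^n$. If the bit is false, the remainder is therefore negative or greater than $sP^n/3+1$. If only the letter is false, the remainder is not in $s\mathbb{Z}+[0,1]$. In both cases it lies outside $X$, and Adam wins.
\end{proof}

As \cc{EXPSPACE} is closed under complement, this proves the first part of Theorem~\ref{thm:fixed}.

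\subsection{Unary encoding}

Take a machine that works in linear space and has a \cc{PSPACE}-complete halting problem. Then $r$ can be chosen linear in $|x|$, and the timer can be kept in the vertices. We drop the queue and put $X=[0,1]$. The same proof applies, and all weights now come from a finite set that does not depend on $x$. This proves the second part of Theorem~\ref{thm:fixed}.

\end{document}
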